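\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\RS}{\hat{\mathbb C}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mul}{\operatorname{mul}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Nuc}{\mathcal N}

\begin{document}
\title{Coding maps of multiplicity one for subhyperbolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subhyperbolic rational map $f$ of degree $d\ge2$, each geometric coding tree gives a coding map from the full $d$-shift to the Julia set. Kameyama showed that such a map has a well-defined multiplicity, and conjectured that some tree gives multiplicity one. We prove that this is true with exactly three exceptions up to M\"obius conjugacy. The exceptions are Latt\`es maps of degree two or three, for which all multiplicities are even. For every other map, some Julia tile tiles the lifted Julia set under the whole group of deck transformations. Along the way we show that the iterated monodromy group of $f$ is weakly regular branch unless the orbifold of $f$ is Euclidean.
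\end{abstract}

\maketitle

\section{Introduction}

A symbolic model of a dynamical system is most useful when a typical point has only one address. In this paper we decide when the Julia set of a subhyperbolic rational map has such a model among those given by Przytycki's geometric coding trees \cite{Prz}.

Throughout, $f$ is a rational map of degree $d\ge2$ each of whose critical orbits is finite or tends to an attracting cycle. A \emph{radial} $r$ is a family of $d$ paths from a basepoint to preimages of the basepoint. Lifting these paths repeatedly, one obtains a continuous map $\pi_r$ from the full shift $\Sigma$ to the Julia set $J$. The radial also determines $d$ contractions of the universal covering of the orbifold of $f$. Their attractor $K$ is the \emph{Julia tile}.

Kameyama \cite{Ka} proved two theorems for the case that $K$ has positive measure. By his Tiling Theorem, the images of $K$ under \emph{some set} $T$ of deck transformations tile the lift of $J$. By his Multiplicity Theorem, $\pi_r$ is almost everywhere $n$-to-one for \emph{some} integer $n=\mul(\pi_r)$. One can take for $T$ the whole deck group exactly when $n=1$. He conjectured that every $f$ has a radial with $n=1$ (\cite{Ka}, Section 1 and the end of Section 6). We settle this conjecture.

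\medskip
\noindent{\bf Multiplicity One Theorem} (Theorems \ref{thm:exc}, \ref{thm:noneuc} and \ref{thm:euc}).
A subhyperbolic rational map of degree at least two has a coding map of multiplicity one if and only if it is not M\"obius conjugate to any of
\begin{equation}\label{eq:exc}
\frac{-1+\sqrt{-7}}4\Bigl(z+\frac1z\Bigr),\qquad
\frac{-1-\sqrt{-7}}4\Bigl(z+\frac1z\Bigr),\qquad
\frac{4-z^3}{3z^2}.
\end{equation}
For each of these three maps, all multiplicities are even, and multiplicity two occurs.
\medskip

No passage to an iterate is needed. Apart from the three exceptions, then, there is a self-similar Julia tile which is a fundamental domain up to a null set. Its coding map is a continuous map which is a measure-theoretic isomorphism from the uniform one-sided Bernoulli shift to $f$ with its measure $\mu$ of maximal entropy.

Let us compare this with earlier work. Ma\~n\'e \cite{Man} proved that some iterate of a rational map is isomorphic to a one-sided Bernoulli shift, and Heicklen and Hoffman \cite{HH} proved it for the map itself. Their theorem covers all rational maps, but it yields only a measurable isomorphism. The maps (\ref{eq:exc}) show that an isomorphism cannot always come from a radial. Bondarenko and Kravchenko \cite{BK} extended the Multiplicity Theorem to contracting self-similar groups, and gave an algorithm for the multiplicity of a given digit set. The multiplicity is one under the open set condition of Nekrashevych \cite{Ne}, so our task is to \emph{find} digits satisfying that condition. One cannot ask for an injective coding map even if $f$ is hyperbolic and $J$ is a Cantor set, by a later example of Kameyama \cite{Ka2}.

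For self-affine tiles, the corresponding problem is the existence of Haar bases. Lagarias and Wang solved it affirmatively in the plane \cite{LW1}, while in dimension four there is an algebraic obstruction, found by Potiopa (see \cite{LW2}). Our cubic exception has an obstruction of a similar kind. For Latt\`es maps the closest result is due to Cannon, Floyd and Parry \cite{CFP}. They showed that, outside finitely many conjugacy classes, a Latt\`es map is given by a finite subdivision rule with one tile type, and they found a Latt\`es map with no such rule. A rule of this kind gives multiplicity one. Thus what we add for Latt\`es maps is the parity obstruction and the exact list.

For the maps with non-Euclidean orbifold we use a different method. We modify a radial by a loop whose monodromy is supported on a single deep branch of the preimage tree. Such loops are supplied by the following theorem.

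\medskip
\noindent{\bf Branching Theorem} (Theorem \ref{thm:branch}).
If $f$ is not conjugate to $z^{\pm d}$, to a Chebyshev polynomial or its negative, or to a Latt\`es map, then its iterated monodromy group is weakly regular branch.
\medskip

This property is known for particular families; see \cite{BN} for quadratic polynomials. Branching of the profinite groups has been studied recently, for instance in \cite{Ra} and \cite{Pe}. Here we need the discrete group.

The paper is arranged as follows. Section \ref{sec:def} fixes the notation and gives a criterion for multiplicity one. The three exceptions are treated in Section \ref{sec:ex}. In Section \ref{sec:set} we study normal subgroups of the iterated monodromy group by the Riemann--Hurwitz formula, and in Section \ref{sec:br} we deduce the Branching Theorem. Coding maps of multiplicity one are constructed in Section \ref{sec:non} for non-Euclidean orbifolds and in Section \ref{sec:euc} for Euclidean ones.

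\section{Definition}\label{sec:def}

In this section we recall what we need from \cite{Ka}, Sections 2, 4 and 5, and rewrite it in the language of \cite{Ne}.

\begin{nota}
Let $P$ be the closure of the union of the forward orbits of the critical values. Let $S$ be the complement of the set of attracting periodic points. Fix $\bar x\notin P$, and put $\Gamma=\pi_1(\RS-P,\bar x)$. The \emph{iterated monodromy group} $G$ is the quotient of $\Gamma$ which acts faithfully on $\bigsqcup_n f^{-n}(\bar x)$. It is called the reduced fundamental group in \cite{Ka}. Its unit is denoted by $e$.

We write $X=\{1,\dots,d\}$ and $\Sigma=X^{\mathbb N}$, with shift $\sigma$ and uniform Bernoulli measure $m$. The prefix of length $n$ of $\xi\in\Sigma$ is denoted by $\xi[n]$.
\end{nota}

The group $G$ is the deck group of a branched covering $\phi:\tilde S\to S$, and it acts properly discontinuously. Fix $\tilde x\in\phi^{-1}(\bar x)$. A \emph{contraction} is a holomorphic map $g:\tilde S\to\tilde S$ with $f\phi g=\phi$. The correspondence $g\mapsto g(\tilde x)$ is a bijection from the contractions to $\phi^{-1}f^{-1}(\bar x)$. By lifting its paths, a radial determines a $d$-tuple of contractions, and every $d$-tuple occurs. We therefore write $r=(g_1,\dots,g_d)$.

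The group $G$ acts freely on the contractions by $g\mapsto tg$, with $d$ orbits. The radial is \emph{proper} if its paths have distinct endpoints, that is, if the $g_i$ lie in distinct orbits. The limit
$$\tilde\pi_r(\xi)=\lim_{n\to\infty}g_{\xi_1}\cdots g_{\xi_n}(z)$$
is uniform in $\xi$ and independent of $z$. We have $K=\tilde\pi_r(\Sigma)=\bigcup_i g_i(K)$ and $\pi_r=\phi\tilde\pi_r$. Let $\tilde\mu$ be the lift of $\mu$ to $\tilde S$.

\begin{thm}[\cite{Ka}, Section 5]\label{thm:ka}
For each radial $r$ there is an integer $\mul(\pi_r)\ge0$ such that
$$\#\pi_r^{-1}(p)=\#(\phi^{-1}(p)\cap K)=\tilde\mu(K)=\mul(\pi_r)$$
for $\mu$-almost all $p$. The same equalities hold for the universal covering of the orbifold in place of $\phi$. If $r$ is proper, then $\mul(\pi_r)\ge1$ and $(\pi_r)_*m=\mu$.
\end{thm}

\begin{defi}
Let $r$ be proper. For a word $v=v_1\cdots v_n$ put $g_v=g_{v_n}\cdots g_{v_1}$ and $x_v=\phi g_v(\tilde x)$. This order is the reverse of that in \cite{Ka}. The map $v\mapsto x_v$ identifies $X^n$ with $f^{-n}(\bar x)$. For $t\in G$, the equation
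$$g_v\,t=t|_v\;g_{v^t}$$
defines a word $v^t\in X^n$ and an element $t|_v\in G$, the \emph{section} of $t$ at $v$. The empty word is allowed.
\end{defi}

The map $v\mapsto v^t$ is the monodromy action. It is faithful on the set of all words, transitive on each $X^n$, and extends to $\Sigma$. We have
$$(uv)^t=u^t\,v^{t|_u},\qquad t|_{uv}=(t|_u)|_v,\qquad (st)|_v=s|_v\,t|_{v^s}.$$
If $r$ is replaced by $(c_xg_x)_{x\in X}$ with $c_x\in G$, the action on $X$ is unchanged, and the section at a letter $x$ becomes
\begin{equation}\label{eq:change}
t|'_x=c_x\;t|_x\;c_{x^t}^{-1}.
\end{equation}

Let $G_v$ be the stabilizer of $v\in X^n$. Its preimage in $\Gamma$ is identified by $f^n_*$ with $\pi_1(\RS-f^{-n}(P),x_v)$. The homomorphism
$$\beta_v:G_v\to G,\qquad \beta_v(t)=t|_v,$$
is induced by the inclusion $\RS-f^{-n}(P)\subset\RS-P$ and a change of basepoint. In particular $\beta_v$ is onto. Up to conjugation, it depends only on the point $x_v$ and not on $r$.

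The set $\Nuc=\{t\in G\mid t(K)\cap K\ne\emptyset\}$ is finite and contains $e$. Apply $g_v(tz)=t|_v\,g_{v^t}(z)$ with $z\in K$. It shows that $\Nuc$ is closed under taking sections. Since $g_v(tz)$ approaches $K$ as $|v|\to\infty$, it also shows that
\begin{equation}\label{eq:nuc}
\text{for each $t\in G$, we have $t|_v\in\Nuc$ for all sufficiently long $v$.}
\end{equation}

The hypothesis of the next proposition is the open set condition. The proposition is known (\cite{Ne}, \cite{BK}), and we include the short proof.

\begin{pro}\label{pro:osc}
Let $r$ be proper. If every element of $G$ has a trivial section, then $\mul(\pi_r)=1$.
\end{pro}

\begin{proof}
Treating the elements of $\Nuc$ one after another, we find a word $v$ with $t|_v=e$ for all $t\in\Nuc$. Since $\mu$ has no atoms, for $m$-almost every $\xi$ the orbit of $\pi_r(\xi)$ avoids $P$, and the word $u=\xi_n\cdots\xi_1$ begins with $v$ for infinitely many $n$. Take such $\xi$ and $n$, and let $\pi_r(\eta)=\pi_r(\xi)$.

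Put $z=\tilde\pi_r(\sigma^n\eta)$ and $u'=\eta_n\cdots\eta_1$. Then $\tilde\pi_r(\sigma^n\xi)=tz$ for some $t\in\Nuc$, so $\phi g_{u^t}(z)=\phi g_{u'}(z)$. As $\phi(z)\notin P$, the points $\phi g_w(z)$, $w\in X^n$, are distinct. Hence $u'=u^t$, and $\eta_i=\xi_i$ for $i\le n-|v|$. Letting $n\to\infty$ gives $\eta=\xi$.
\end{proof}

\begin{defi}\label{def:H}
Let $H_r$ be the set of $t\in G$ such that every section of $t$ has a trivial section.
\end{defi}

The set $H_r$ is closed under sections and inverses. It is a subgroup: if $s,t\in H_r$, any word extends to a word $u$ with $s|_u=e$, and then further to a word $v$ with $t|_{v^s}=e$. Our aim is to find $r$ with $H_r=G$.

\begin{defi}
For $\nu:\RS\to\mathbb N\cup\{\infty\}$ equal to $1$ outside a finite set, put
$$\chi(\nu)=2-\sum_z\bigl(1-1/\nu(z)\bigr).$$
Let $\rho_f(p)\in\mathbb N\cup\{\infty\}$ be the least common multiple of the numbers $\deg_zf^k$ with $f^k(z)=p$. If $P$ is finite, then $\chi(\rho_f)\le0$. We call $f$ \emph{Euclidean} if $P$ is finite and $\chi(\rho_f)=0$.
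\end{defi}

Up to conjugacy, the Euclidean maps are $z^{\pm d}$, the Chebyshev polynomials and their negatives, and the Latt\`es maps \cite{Mi}.

\section{Examples}\label{sec:ex}

\subsection{}
Let $f$ be Euclidean. The universal covering of its orbifold is $\mathbb C$, and the deck group consists of translations and rotations. The map $f$ lifts to $A(z)=az+b$, and $A$ may be composed with any deck transformation \cite{Mi}. The deck group acts faithfully on the preimage tree, since a nontrivial normal subgroup contains a nontrivial translation, whereas the stabilizer of a deep vertex contains only long ones. So we may take $\tilde S=\mathbb C$.

The radials are the tuples $(A^{-1}t_x)_{x\in X}$ with \emph{digits} $t_x\in G$. Such a radial is proper if and only if the cosets $(AGA^{-1})t_x$ are distinct. In that case
\begin{equation}\label{eq:sec}
t|_x=A^{-1}(t_x\,t\,t_y^{-1})A,\quad\text{where $y$ is determined by }t_x\,t\,t_y^{-1}\in AGA^{-1}.
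\end{equation}
For a Latt\`es map, $|a|^2=d$ and $\tilde\mu$ is Lebesgue measure divided by the area $V$ of $\mathbb C/G$. Thus $\mul(\pi_r)=|K|/V$, where $|K|$ is the area of $K$.

\begin{pro}\label{pro:area}
Let $f$ be a Latt\`es map and $r=(A^{-1}t_x)_x$.
\begin{enumerate}
\item Suppose $r$ is proper, and let $c$ be the solution of $A(c)=d^{-1}\sum_xt_x(c)$. Then
$$1\le\mul(\pi_r)\le\frac{2\pi}{d(d-1)V}\sum_x|t_x(c)-A(c)|^2.$$
\item Suppose that a subgroup $G'\subset G$ of finite index contains the digits and satisfies $AG'A^{-1}\subset G'$. Then $[G:G']$ divides $\mul(\pi_r)$.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume $|K|>0$. Comparing areas, we see that the pieces of $A(K)=\bigcup_xt_x(K)$ overlap in null sets.

(1) It follows that $c$ is the centroid of $K$, and that the mean $M$ of $|z-c|^2$ over $K$ satisfies $dM=M+d^{-1}\sum_x|t_x(c)-A(c)|^2$. Among sets of given area a disc minimizes this mean, so $|K|\le2\pi M$.

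(2) The function $h(z)=\sum_{t\in G'}1_K(tz)$ is bounded, integer valued and $G'$-invariant. Write $G'=\bigsqcup_{j=1}^d(AG'A^{-1})s_j$. Almost everywhere,
$$\sum_jh(A^{-1}s_jz)=\sum_{t\in G'}1_{A(K)}(tz)=d\,h(z).$$
So $h$ is an invariant density for the map induced by $A$ on $\mathbb C/G'$. This map is a factor of an expanding affine map of a torus, hence ergodic. Therefore $h$ is constant almost everywhere, and $|K|=h\,[G:G']\,V$.
\end{proof}

When the orbifold has signature $(2,2,2,2)$, we write $G=\{z\mapsto\pm z+2\lambda\mid\lambda\in L\}$ for a lattice $L$. Then $aL\subset L$, $b\in L$, and $V$ is twice the covolume of $L$. We put
$$\tau_u(z)=z+2u,\qquad h_p(z)=2p-z\qquad(u,p\in L).$$
The group $AGA^{-1}$ consists of the $\tau_u$ with $u\in aL$ and the $h_p$ with $p\in A(L)$.

\subsection{}\label{sub:two}
Let the signature be $(2,2,2,2)$, with $d=2$ and $L=\Z[a]$. Then $V=2|\operatorname{Im}a|\ge2$. Suppose that
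\begin{equation}\label{eq:solv}
b+1\in2L+(a-1)L.
\end{equation}
After changing $b$ by an element of $2L$, we find $p\in L$ with $A(p+1/a)=p$. The digits $e,h_p$ give a proper radial, since $p\notin A(L)$. Proposition \ref{pro:area}(1), with $c=p+1/a$, bounds the multiplicity by $\pi/V<2$. So the multiplicity is one.

The two contractions are $z\mapsto c\pm(z-p)/a$. For arbitrary $c$ and $p$, the attractor of this pair is $p+(c-p)K_a$, where $K_a$ is the attractor of $z\mapsto1\pm z/a$. Condition (\ref{eq:solv}) always holds for $b=-1$, so $|K_a|/2=V$. We conclude that
\begin{equation}\label{eq:scale}
\text{the attractor of $z\mapsto c\pm(z-p)/a$ has area $2|c-p|^2V$.}
\end{equation}

\subsection{}\label{sub:seven}
Let $f(z)=\kappa(z+1/z)$ with $\kappa=(-1\pm\sqrt{-7})/4$, so that $2\kappa^2+\kappa+1=0$. The critical point $1$ is mapped to $2\kappa$ and then to $-\kappa-1/2$. The last point is fixed, with multiplier $2\kappa-1$. Since $f$ is odd, it is a Latt\`es map of signature $(2,2,2,2)$.

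Place the origin over a fixed postcritical point. Then $A(z)=az$ with $a^2=2\kappa-1$, and we may take $a=(1\pm\sqrt{-7})/2$. The ring $\Z[a]$ is principal, so we may take $L=\Z[a]$. Note that $V=\sqrt7$, $1-a=\bar a$ and $1+a=-\bar a^2$.

The contractions are the maps $(\pm z+2\lambda)/a$. Consider first a radial consisting of $(z+2\lambda_1)/a$ and $(-z+2\lambda_2)/a$. It has the form (\ref{eq:scale}) with $p=\lambda_2-\lambda_1$ and $c=(\lambda_1+\lambda_2)/a$. Here
$$a(c-p)=(1+a)\lambda_1+(1-a)\lambda_2=\bar a(\lambda_2-\bar a\lambda_1).$$
So the multiplicity is $2|\lambda_2-\bar a\lambda_1|^2$.

Now let the two signs be equal. Replacing $A$ by $-A$ if necessary, the digits are translations $\tau_{\lambda_1},\tau_{\lambda_2}$. The multiplicity is even by Proposition \ref{pro:area}(2), applied to the translation subgroup. For $(\lambda_1,\lambda_2)=(0,1)$ it is positive and at most $2\pi/\sqrt7<3$, so it is $2$. By similarity it is $2|\lambda_2-\lambda_1|^2$ in general.

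\subsection{}\label{sub:three}
Let $f(z)=(4-z^3)/3z^2$ and $\omega=e^{2\pi i/3}$. The critical points $0$ and $-2\omega^j$ are simple. They are mapped to the fixed points $\infty$ and $\omega^j$, which have multiplier $-3$. So $f$ is a Latt\`es map of signature $(2,2,2,2)$, with $A(z)=az$ and $a=\sqrt{-3}=1+2\omega$. Since all four postcritical points are fixed, $(a-1)L\subset2L$. Hence we may take $L=\Z[\omega]$, and $V=\sqrt3$.

Consider the homomorphism
$$G\to\{\pm1\}\times L/2L\cong(\Z/2)^3,\qquad (z\mapsto\pm z+2\lambda)\longmapsto(\pm1,\lambda).$$
It is onto, and it is unchanged by conjugation with $A$ or with any other lift of $f$. Given a radial, choose the lift so that $t_1=e$. The images of $t_2$ and $t_3$ lie in a subgroup of index two of $(\Z/2)^3$. Proposition \ref{pro:area}(2) applies to its preimage $G'$, so the multiplicity is even.

The digits $\tau_0,\tau_1,\tau_{1+\omega}$ give a proper radial. Its multiplicity is at most $4\pi/(3\sqrt3)<3$, hence equal to $2$. We have proved the following.

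\begin{thm}\label{thm:exc}
For each of the maps {\rm(\ref{eq:exc})}, every coding map has even multiplicity, and some coding map has multiplicity two. For the two quadratic maps, the set of multiplicities is $\{2(j^2+jk+2k^2)\mid j,k\in\Z\}$.
\end{thm}

The two quadratic maps are not M\"obius conjugate, since their fixed postcritical points have different multipliers.

\section{Further setting}\label{sec:set}

In this section we show that an infinite normal subgroup of $G$ has very large groups of sections. From here to the end of Section \ref{sec:non}, the map $f$ is not Euclidean. Fix a proper radial.

\begin{defi}
For a subgroup $N\subset G$ put $N|_v=\beta_v(N\cap G_v)$. Then $(N|_u)|_v=N|_{uv}$. If $N$ is normal, then $N|_v$ is normal because $\beta_v$ is onto. By transitivity it depends only on $n=|v|$, and it does not depend on the radial. We denote it by $N^{(n)}$.
\end{defi}

The orbits of a normal subgroup $N$ on $X^n$ have a common size, which is nondecreasing in $n$. If this size is constant from level $n$ on, an element of $N$ which fixes $X^n$ fixes every word, so $N$ is finite. Therefore
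\begin{equation}\label{eq:orb}
\text{if $N$ is infinite, the size of its orbits on $X^n$ tends to infinity.}
\end{equation}

\begin{defi}
Let $Z\subset\RS$ be closed and countable, and let $E\subset Z$ be finite. A homomorphism $\psi$ defined on $\pi_1(\RS-Z)$ is \emph{ramified only over $E$} if it factors through $\pi_1(\RS-E)$. Its \emph{ramification function} $\nu$ assigns to $z$ the order of the image of a small loop around $z$. We use the same words for a quotient $Q$ of $G$, meaning the homomorphism $\Gamma\to Q$.

We call a group \emph{small} if it has an abelian normal subgroup of index at most $60$.
\end{defi}

The image of $\psi$ is a quotient of the fundamental group of the orbifold $(\RS,\nu)$. We use the following consequences of the classification of these orbifolds. If $\chi(\nu)<0$, then $\chi(\nu)\le-1/42$. If $\chi(\nu)\ge0$, the group is small. If $\chi(\nu)>0$, the group is finite, and $\nu>1$ at no more than three points.

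For a nonconstant rational map $B$, the ramification function of $\psi\circ B_*$ is
$$B^*\nu(z)=\nu(B(z))/\gcd\bigl(\nu(B(z)),\deg_zB\bigr),$$
with value $\infty$ if $\nu(B(z))=\infty$. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:RH}
\chi(B^*\nu)\le 2-\sum_z\Bigl(1-\frac{\deg_zB}{\nu(B(z))}\Bigr)=\deg B\cdot\chi(\nu).
\end{equation}
Equality holds if and only if $\deg_zB$ divides $\nu(B(z))$ for all $z$, where every integer divides $\infty$. This use of orbifolds follows Pakovich \cite{Pa}, who studied the equation $f^*\nu=\nu$.

We also use Dicman's lemma: a finite conjugation-invariant set of elements of finite order generates a finite group. It implies that
\begin{equation}\label{eq:dic}
\begin{array}{l}\text{a finite subgroup whose normalizer has finite index}\\
\text{is contained in a finite normal subgroup.}\end{array}
\end{equation}

Let $w\in X^n$, and let $\Delta$ be a subgroup with $G_w\subset\Delta\subset G$. It corresponds to a decomposition $f^n=B'\circ B$ into rational maps with $\deg B=[\Delta:G_w]$. We regard a homomorphism on $\Delta$ as defined on $\pi_1(\RS-B'^{-1}(P))$, and its restriction to $G_w$ as defined on $\pi_1(\RS-f^{-n}(P))$.

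\begin{pro}\label{pro:small}
Let $\psi:\Delta\to Q$ be onto and ramified only over a finite set. Suppose that the ramification function of $\psi|G_w$ exceeds $1$ at no more than $q$ points. If $[\Delta:G_w]>42q$, then $Q$ is small.
\end{pro}

\begin{proof}
Let $\nu$ be the ramification function of $\psi$. That of $\psi|G_w$ is $B^*\nu$, so $2-q\le\deg B\cdot\chi(\nu)$ by (\ref{eq:RH}). Hence $\chi(\nu)>-1/42$, and so $\chi(\nu)\ge0$.
\end{proof}

\begin{pro}\label{pro:stab}
Let $N\subset G$ be normal. Suppose that the groups $Q_n=G/N^{(n)}$, $n\ge0$, are ramified only over one finite set $E$, and let $\nu_n$ be their ramification functions.
\begin{enumerate}
\item If the orbits of $N$ on $X^n$ have more than $42\#E$ points, then $Q_n$ is small.
\item Suppose that $N$ is infinite or that $G/N$ is virtually polycyclic. Then for all large $n$,
$$\beta_x^{-1}(N^{(n+1)})=N^{(n)}\cap G_x\quad(x\in X),\qquad \nu_{n+1}=f^*\nu_n,\qquad\chi(\nu_n)>0.$$
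Moreover, for large $n$ the order of $Q_n$ is finite and constant, and $N^{(n)}$ is transitive on $X$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Take $w\in X^n$ and $\Delta=G_wN$. Then $[\Delta:G_w]$ is the size of an orbit of $N$. The homomorphism $G_w\to Q_n$ induced by $\beta_w$ is onto, is ramified only over $E$, and kills $N\cap G_w$. So it extends to a homomorphism on $\Delta$ which kills $N$. The extension is ramified only over $B'^{-1}(E)$. Apply Proposition \ref{pro:small}.

(2) Let $Q_n'$ be the image of $G_x$ in $Q_n$. It has finite index, and $\beta_x$ induces a surjection $\alpha_n:Q_n'\to Q_{n+1}$. The groups $Q_n$ are finitely generated. Under either hypothesis they are virtually polycyclic for large $n$; in the first case use (1) and (\ref{eq:orb}). Their Hirsch lengths are nonincreasing, hence eventually constant, and from then on $\ker\alpha_n$ is finite.

Let $T_n$ be the largest finite normal subgroup of $Q_n$. By (\ref{eq:dic}), $\alpha_n^{-1}(T_{n+1})\subset T_n$. Thus $\#\ker\alpha_n\cdot\#T_{n+1}\le\#T_n$, and $\alpha_n$ is injective for large $n$. This is the first equality. It says that the homomorphisms from $\pi_1(\RS-f^{-1}(P))$ to $Q_n$ and to $Q_{n+1}$, induced by $f$ and by the inclusion, have the same kernel. The second equality follows.

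For large $n$ and all $k$, (\ref{eq:RH}) now gives
$$2-\#E\le\chi(\nu_{n+k})\le d^k\chi(\nu_n).$$
So $\chi(\nu_n)\ge0$ for all large $n$. If $\chi(\nu_n)=0$ for such an $n$, then equality holds in (\ref{eq:RH}) for $\nu_n$ and every $B=f^k$. Then $P$ is finite and $\rho_f\le\nu_n$, so $f$ is Euclidean, contrary to assumption. Hence $\chi(\nu_n)>0$ and $Q_n$ is finite. The orders $\#Q_n$ are nonincreasing, so eventually $Q_n'=Q_n$. This means that $G_xN^{(n)}=G$.
\end{proof}

Taking $N=\{e\}$, and recalling that $G$ is infinite, we obtain the following.

\begin{co}\label{co:poly}
If $P$ is finite, then $G$ is not virtually polycyclic.
\end{co}

\begin{pro}\label{pro:G1}
Suppose $P$ is finite. There are a normal subgroup $G^\circ$ of finite index and an integer $C$ with the following properties.
\begin{enumerate}
\item $\beta_x^{-1}(G^\circ)=G^\circ\cap G_x$ for $x\in X$. In particular $G^\circ|_v=G^\circ$ for all $v$.
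\item If the orbits of a normal subgroup $N$ on $X^n$ have more than $42\#P$ points, then $N^{(j)}\supset G^\circ$ for all $j\ge n+C$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $M$ be the intersection of all normal subgroups with small quotient. As $G$ is finitely generated, the intersection of its subgroups of index at most $60$ has finite index. The commutator subgroup of this intersection lies in $M$. So $G/M$ is virtually abelian, and Proposition \ref{pro:stab}(2) applies to $M$.

There are only finitely many subgroups of a given index, and $M^{(n)}$ determines $M^{(n+1)}$. Hence there is $C$ such that, for $n\ge C$, the sequence $M^{(n)}$ is periodic and satisfies the conclusions of Proposition \ref{pro:stab}(2). The group $G^\circ=\bigcap_{n\ge C}M^{(n)}$ has property (1). In the situation of (2) we have $N^{(n)}\supset M$ by Proposition \ref{pro:stab}(1), so $N^{(j)}\supset M^{(j-n)}\supset G^\circ$.
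\end{proof}

\section{Branching}\label{sec:br}

In this section we prove the Branching Theorem.

\begin{defi}
For a word $v$ and $s\in G$, let $v*s$ be the transformation of $\Sigma$ which sends $v\xi$ to $v\xi^s$ and is the identity outside $v\Sigma$. Put
$$R_n=\{s\in G\mid v*s\in G\}\quad(v\in X^n),\qquad R=\bigcap_nR_n.$$
\end{defi}

Since $\beta_v$ is onto, $R_n$ is a normal subgroup. It depends neither on $v$ nor on the radial. Taking sections shows that $R_{n+1}\subset R_n$. We have $v*R\subset R$ for every $v$. Hence $R\subset R^{(1)}\subset R^{(2)}\subset\cdots$, and $R$ is infinite if it is nontrivial. One says that $G$ is \emph{weakly regular branch} if $R\ne\{e\}$.

\begin{thm}\label{thm:branch}
If $f$ is not Euclidean, then $R$ is infinite, and $G/R$ is ramified only over a finite set.
\end{thm}

\begin{proof}
Suppose first that $P$ is infinite. Let $P_1$ be the set of $p\in P$ with infinite orbit such that, for every $j\ge1$, the point $f^j(p)$ is not a critical value and has only one preimage in $P$. Since $P$ is a finite union of forward orbits, $E=P-P_1$ is finite. It contains all accumulation points of $P$.

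Let $p\in P_1$. The point $f^n(p)$ is not a critical value of $f^n$, and its only $f^n$-preimage in $P$ is $p$. So a loop around $f^n(p)$ acts as $v*s$, where $|v|=n$ and $s$ is a loop around $p$. Thus the loops around $p$ belong to $R$. They are nontrivial in $G$, because $p$ is a critical value of an iterate of $f$. The loops around the points of $P_1$ normally generate the kernel of $\Gamma\to\pi_1(\RS-E)$. This proves the theorem for infinite $P$.

From now on $P$ is finite, and we have to show that $R\ne\{e\}$.

\smallskip
\emph{Step 1: reduction to the case $G^\circ=G$.}
Apply Proposition \ref{pro:stab}(2) to $G^\circ$. It shows that $G^\circ$ is transitive on $X$, and that the ramification function of $G/G^\circ$ has $\chi>0$. So the compact Galois covering $\theta:Y\to\RS$ with group $G/G^\circ$ has positive Euler characteristic, and $Y$ is a sphere. By Proposition \ref{pro:G1}(1) and the lifting criterion, there is a rational map $F:Y\to Y$ with $\theta F=f\theta$. It has degree $d$, and its postcritical set lies in the forward invariant set $\theta^{-1}(P)$.

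Take a proper radial for $F$ in $Y-\theta^{-1}(P)$, based over $\bar x$. Its projection is a radial for $f$ whose set of endpoints is $G^\circ$-invariant, so the projection is proper. The map $\theta$ carries $F^n$-lifts of paths to $f^n$-lifts. Hence, for these two radials, the iterated monodromy group of $F$ is $G^\circ$ with its given action on words. By Corollary \ref{co:poly} this group is not virtually abelian, so $F$ is not Euclidean.

Let $G^{\circ\circ}\subset G^\circ$ be the subgroup given by Proposition \ref{pro:G1} for $F$. It contains a normal subgroup $N$ of $G$ of finite index. For long $v$ we get $G^{\circ\circ}=G^{\circ\circ}|_v\supset N|_v\supset G^\circ$. The group $R$ for $F$ is contained in the group $R$ for $f$. Replacing $f$ by $F$, we may therefore assume that $G^\circ=G$.

For a normal subgroup $N$, let $\delta(N)$ be the least $n$ with $N^{(n)}=G$. By (\ref{eq:orb}) and Proposition \ref{pro:G1}, $\delta(N)$ is finite if and only if $N$ is infinite. The group $[G,G]$ is infinite by Corollary \ref{co:poly}. Put $c=\delta([G,G])$. Since $[N,N']|_v\supset[N|_v,N'|_v]$, we have
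\begin{equation}\label{eq:comm}
\delta([N,N'])\le\max\{\delta(N),\delta(N')\}+c.
\end{equation}

Let $\St(n)$ be the pointwise stabilizer of $X^n$. If $\St(k)=\St(k+1)$, then taking sections gives $\St(k+1)=\St(k+2)$, and so on, which would make $G$ finite. Thus the normal subgroup $\St(k)$ acts nontrivially on $X^{k+1}$, and so has no fixed point there. It follows that the orbits of $\St(n)$ on $X^{n+j}$ have at least $2^j$ points. By Proposition \ref{pro:G1}, there is an integer $D$, independent of $n$, with
\begin{equation}\label{eq:St}
\St(n)^{(n+D)}=G.
\end{equation}

\smallskip
\emph{Step 2: an equivalence relation on $\Sigma$.}
Put $I_v=\ker\beta_v$. This is the pointwise stabilizer of $v\Sigma$. Let $Z(v)$ be the set of points of $\Sigma$ whose $I_v$-orbit is finite. For $x\in X$ and $t\in G$, the definition gives
$$v\Sigma\subset Z(v),\qquad Z(vx)\subset Z(v),\qquad xZ(v)\subset Z(xv),\qquad Z(v^t)=Z(v)^t.$$

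Let $|v|=n$ and $|w|=n+D$. Since $\St(n)$ normalizes $I_v$, the group $I_v|_w$ is normal in $G$ by (\ref{eq:St}). If it is finite, then $w\Sigma\subset Z(v)$. If it is infinite, then $w\Sigma\cap Z(v)=\emptyset$ by (\ref{eq:orb}). So $Z(v)$ is a union of cylinders of length $n+D$, and $I_v$ acts on it through a finite group. If $w\Sigma\subset Z(v)$, then $I_w$ contains a subgroup of finite index of $I_v$, and hence $Z(w)\subset Z(v)$.

Put $\mathcal C(\eta)=\bigcap_nZ(\eta[n])$. We have just seen that
\begin{equation}\label{eq:sat}
\xi\in Z(v)\ \Longrightarrow\ \mathcal C(\xi)\subset Z(v).
\end{equation}
Thus the relation $\xi\in\mathcal C(\eta)$ is reflexive and transitive. It is closed and $G$-invariant. So it is invariant under the closure $\overline G$ of $G$ in the automorphism group of the tree of words, a profinite group which is transitive on $\Sigma$.

The relation is also symmetric. Indeed, let $\xi=\eta^h\in\mathcal C(\eta)$ with $h\in\overline G$. By invariance and transitivity, $\eta^{h^j}\in\mathcal C(\xi)$ for all $j\ge1$. Since $h^{j!}\to e$, we get $\eta\in\mathcal C(\xi)$. Hence the sets $\mathcal C(\eta)$ are equivalence classes, all of the same cardinality.

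\smallskip
\emph{Step 3: the classes are single points.}
Suppose that $\mathcal C(\eta)$ is infinite. For a large $n$, put $v=\eta[n]$ and $w=\eta[n+D]$. The sets $Z(u)$, $u\in X^n$, generate a $G$-invariant finite partition of $\Sigma$. Let $\Omega$ be the atom containing $\eta$. It is a union of cylinders of length $n+D$, and $w\Sigma\subset\Omega\subset Z(v)$. By (\ref{eq:sat}) and symmetry, $\mathcal C(\eta)\subset\Omega$. The setwise stabilizer $\Delta$ of $\Omega$ contains $G_w$, and $[\Delta:G_w]$ is the number of cylinders of length $n+D$ in $\Omega$. This number tends to infinity with $n$.

Let $\Delta_\Omega$ be the group of permutations of $\Omega$ induced by $\Delta$. We have $I_v\subset G_w\subset G_v$. The image of $I_v$ in $\Delta_\Omega$ is finite and is normalized by the image of $G_w$. By (\ref{eq:dic}) it lies in a finite normal subgroup $T$. Consider $\psi:\Delta\to\Delta_\Omega/T$.

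Let $z\in f^{-n-D}(P)$ with $f^D(z)\notin P$. The image under $f^D$ of a loop around $z$ is contractible in $\RS-P$. So the corresponding element of $G_w$ lies in $I_v$, and $\psi$ kills it. Hence Proposition \ref{pro:small} applies with $q=d^D\#P$, which does not depend on $n$. For large $n$, the finitely generated group $\Delta_\Omega/T$ is therefore small, and $\Delta_\Omega$ is virtually polycyclic. But restriction to $w\Sigma$ maps a subgroup of $\Delta_\Omega$ onto $G$. This contradicts Corollary \ref{co:poly}.

So the classes are finite. They have equal size, so the inclusion $x\,\mathcal C(\eta)\subset\mathcal C(x\eta)$ is an equality. By induction $\mathcal C(\eta)\subset\eta[n]\Sigma$ for every $n$, that is, $\mathcal C(\eta)=\{\eta\}$.

\smallskip
\emph{Step 4: $R_1$ is infinite.}
Fix $\xi\in1\Sigma$. By Step 3 and compactness, there is $n\ge1$ such that $\xi\notin Z(v)$ for every $v\in X^n$ not beginning with $1$. Put $w=\xi[n+D]$. Call a normal subgroup $I$ of $\St(n)$ \emph{large} if $I|_w$ is infinite. Note that $I|_w$ is normal in $G$ by (\ref{eq:St}).

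For the words $v$ above, the groups $I_v\cap\St(n)$ are large. The intersection of two large groups is large, by (\ref{eq:comm}) and the inclusion $(I\cap I')|_w\supset[I|_w,I'|_w]$. So the intersection of all these groups is infinite. It acts trivially outside $1\Sigma$, which proves the claim.

\smallskip
\emph{Step 5: $R$ is infinite.}
Let $v\in X^j$, $s\in R_n\cap G_v$ and $s'\in R_j$. The commutator $[s,v*s']=v*[s|_v,s']$ lies in the normal subgroup $R_n$. Therefore
\begin{equation}\label{eq:R}
R_{n+j}\supset[R_n^{(j)},R_j].
\end{equation}
With (\ref{eq:comm}) this gives $\delta(R_{2j})\le\delta(R_j)+c$, and so $\delta(R_{2^i})\le\delta(R_1)+ci$. We can thus choose $j=2^i$ with $\delta(R_j)+c\le j$.

Put $R'=[G,R_j]$. Then $R'\subset R_j$ and $\delta(R')\le j$. If $R'\subset R_n$, then $R_n^{(j)}=G$, and (\ref{eq:R}) gives $R'\subset R_{n+j}$. By induction, $R$ contains the infinite group $R'$.
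\end{proof}

\section{Non-Euclidean case}\label{sec:non}

In this section we improve a radial step by step, using elements of $R$. We borrow two notions from the road colouring problem. The group $H_r$ plays the role of the stable pairs of Culik, Karhum\"aki and Kari \cite{CKK}. The comparison of two maximal cliques which differ in one element is an idea of Trahtman \cite{Tr}.

\begin{defi}
Let $r$ be proper. A tuple $(t_1,\dots,t_k)$ in $G$ is a \emph{clique} for $r$ if $t_i|_v\ne t_j|_v$ for all $i\ne j$ and all words $v$. The \emph{rank} of $r$ is the largest size of a clique.
\end{defi}

The rank is finite by (\ref{eq:nuc}). If $(t_i)$ is a clique, then so are $(t_i|_v)$ and $(tt_i)$, for any word $v$ and any $t\in G$.

\begin{pro}\label{pro:kick}
Let $r=(g_1,\dots,g_d)$ be proper, and let $s\in R-H_r$. Then there is a word $v$ such that $r'=((v*s)g_1,g_2,\dots,g_d)$ has smaller rank than $r$.
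\end{pro}

\begin{proof}
Let $k$ be the rank of $r$. Sections and the action on words refer to $r$ unless we say otherwise. Take a word $u_0$ such that $s|_{u_0}$ has no trivial section. Among the words beginning with $u_0$, choose $y$ so that the set
$$Y=\{t|_y\mid t\in\Nuc\cup s\Nuc\}$$
is as small as possible. Its elements then form a clique. Thus
\begin{equation}\label{eq:Y}
\#Y\le k,\qquad e\in Y,\qquad s|_y\ne e.
\end{equation}
Let $\mathcal E$ be the set of all sections of elements of $\Nuc\cup s\Nuc\cup\Nuc s^{-1}$, and put $\mathcal F=\Nuc\mathcal E\supset\mathcal E$. Both sets are finite and closed under sections. Below, $\ell$ is so large that $q|_u\in\Nuc$ whenever $q\in\mathcal F$ and $|u|\ge\ell$.

\smallskip
\emph{Step 1: choice of the word.}
Write $W[i,j]$ for the subword of $W$ in positions $i,\dots,j$. Let $z_j$ be the prefix of length $j$ of $y1^\ell$. For large $\ell$, there is a word $W=1v$ of length $\ell$ which satisfies the following for all $q,q'\in\mathcal F$ and $0<j<\ell$:
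\begin{itemize}
\item[(a)] $W[1,j]\ne W[\ell-j+1,\ell]$;
\item[(b)] $W\ne z^q$ for every subword $z$ of $1^\ell y1^\ell$ of length $\ell$;
\item[(c)] $W\ne(1^j\,W[1,\ell-j])^q$;
\item[(d)] $W\ne(W[j+1,\ell])^q\,(z_j)^{q'}$;
\item[(e)] $W\ne W^q$, if $q\in\Nuc$ has no trivial section.
\end{itemize}

To see this, consider the $d^{\ell-4}$ words which begin with $11$ and end with $22$. If such a word violates (a), the least offending $j$ satisfies $4\le j\le\ell/2$. Each such $j$ accounts for a proportion $d^{-j}$ of these words. So at least $\frac78d^{\ell-4}$ of them satisfy (a).

Condition (b) excludes $O(\ell)$ words. So does (c), because equality in (c) determines $W$ letter by letter from $j$ and $q$. Equality in (d) prescribes the last $j$ letters of $W$. It also determines $W$ from its first $j$ letters, through $W[j+1,\ell]=(W[1,\ell-j])^{q^{-1}}$. So (d) excludes $O(\ell d^{\ell/2})$ words. Finally, choose $b$ so that each nontrivial element of $\Nuc$ moves a word of length $b$. An element $q$ as in (e) fixes a proportion at most $(1-d^{-b})^{\lfloor\ell/b\rfloor}$ of $X^\ell$. Altogether (b)--(e) exclude $o(d^\ell)$ words, and $W$ exists.

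By (a), two occurrences of $W$ in a word never overlap.

\smallskip
\emph{Step 2: the sections for $r'$.}
Put $c_1=v*s$ and $c_x=e$ for $x\ne1$. For a word $u$, let $\epsilon(u)=1$ if $u$ ends with $W$, and $\epsilon(u)=0$ otherwise. Let $p(u)\in G$ be the product of the elements $z*s$ over all words $z$ with $0<|z|<\ell$ and $\epsilon(uz)=1$. By (a), none of these words is a prefix of another, so the factors commute. The element $p(u)$ fixes every letter, and depends only on the last $\ell$ letters of $u$.

The element $c_x\,p(u)|_x$ is the product of the $z*s$ with $0\le|z|<\ell$ and $\epsilon(uxz)=1$. That is,
\begin{equation}\label{eq:p}
c_x\;p(u)|_x=p(ux)\,s^{\epsilon(ux)}.
\end{equation}

Let $t\in G$. For an \emph{input} word $u$, let the \emph{output} $u'$ be its image under $t$ with respect to $r'$, and let $t|'_u$ be the section with respect to $r'$. Define the \emph{state} of $t$ after $u$ by
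$$q(t,u)=p(u)^{-1}\;t|'_u\;p(u').$$
The initial state is $t$. Suppose the state is $q$ and the next input letter is $x$. By (\ref{eq:change}) and (\ref{eq:p}), the next output letter is $x'=x^q$, and
\begin{equation}\label{eq:rule}
q(t,ux)=s^{\epsilon(ux)}\;q|_x\;s^{-\epsilon(u'x')}.
\end{equation}
So the state evolves by taking sections for $r$, with two corrections. It is multiplied on the left by $s$ when the input completes an occurrence of $W$, and on the right by $s^{-1}$ when the output does. The state of $e$ is always $e$.

\smallskip
\emph{Step 3: the input $111\cdots$.}
This input does not contain $W$. By (\ref{eq:rule}), $q(t,1^n)=t|_{1^n}\,a_n$, where $a_0=e$ and $a_{n+1}$ is a section of $a_n$ at a letter, multiplied on the right by $s^{-1}$ when the output completes $W$. These multiplications are at least $\ell$ steps apart. By induction each of them is applied to an element of $\Nuc$, so $a_n\in\mathcal E$ for all $n$. Hence $q(t,1^n)\in\mathcal F$ for large $n$.

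A sufficiently late occurrence of $W$ in the output would now equal $(1^\ell)^q$ with $q\in\mathcal F$, which (b) forbids. So the output contains $W$ only finitely often, and $q(t,1^n)\in\Nuc$ for large $n$.

\smallskip
\emph{Step 4: no $k$-tuple is a clique for $r'$.}
Let $(t_1,\dots,t_k)$ be given. We may assume $t_1=e$. Choose $n$ so that, for the input $111\cdots$ and from time $n$ on, all $k$ states lie in $\Nuc$ and no output completes $W$.

Consider the input $1^{n+\ell}y111\cdots$. By (b) it does not contain $W$. No output completes $W$ after time $n$: the first such occurrence would begin after time $n$, and would contradict (b). So the states $q_1=e,q_2,\dots,q_k$ after $1^{n+\ell}y$ lie in $\Nuc\cap Y$. If two of them are equal, they stay equal for ever.

Otherwise $(q_1,\dots,q_k)$ is a clique for $r$. In this case we use instead the input
$$1^{n+\ell}\,y\,1^\ell\,W\,y\,111\cdots.$$
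By (a) and (b), it contains $W$ only where displayed. We claim that for $i\ge2$ the output of $t_i$ does not complete $W$ after time $n$. Consider the first occurrence which ends after time $n$. From time $n$ until it ends, the only correction in (\ref{eq:rule}) is the one at the end of the displayed $W$, so the state stays in $\mathcal E$. There are four possible positions for the occurrence.
\begin{itemize}
\item It is disjoint from the displayed $W$. This contradicts (b).
\item It starts earlier and overlaps the displayed $W$. This contradicts (c).
\item It starts later and overlaps the displayed $W$. This contradicts (d).
\item It has the same position. This contradicts (e), since $q_i$ has no trivial section.
\end{itemize}
The claim follows.

Put $q_i'=q_i|_{1^\ell W}\in\Nuc$. After the second $y$, the state of $t_1$ is $e$, and the state of $t_i$ is $(sq_i')|_y$ for $i\ge2$. Since $(sq_1',\dots,sq_k')$ is a clique, the $k$ elements $(sq_i')|_y$, $1\le i\le k$, are distinct. They lie in $Y$, so by (\ref{eq:Y}) one of them is $e$, and it is not $(sq_1')|_y=s|_y$. Thus some $t_i$ with $i\ge2$ has state $e$ from this time on.

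In both cases we have an infinite input for which the states of two elements $t_i,t_j$, $i\ne j$, eventually agree. Their output letters then agree, and $\ell$ steps later so do their factors $p(u')$. Hence $t_i|'_u=t_j|'_u$ for a long prefix $u$ of the input.
\end{proof}

It remains to pass from $R$ to the whole group.

\begin{pro}\label{pro:gen}
The normal subgroup $R^\infty=\bigcup_nR^{(n)}$ is transitive on $X$, and $G/R^\infty$ is generated by $d-1$ elements.
\end{pro}

\begin{proof}
By Theorem \ref{thm:branch} and the inclusions $R\subset R^{(n)}$, Proposition \ref{pro:stab}(2) applies to $R$. So $R^\infty=R^{(n)}$ for large $n$, and this group is transitive on $X$. The ramification function $\nu$ of $G/R^\infty$ is finite, and satisfies $f^*\nu=\nu$ and $\chi(\nu)>0$. The set $E=\{\nu>1\}$ has at most three points. The group $G/R^\infty$ is generated by two elements, and by one if $\#E\le2$. So we need only exclude the case $d=2$, $\#E=3$.

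In that case $f(E)\subset E$. A point of $E$ which is not a critical value has two preimages in $E$, at which $\nu$ takes the same value. There are two critical values and $\#E=3$, so there is exactly one such point $p$. The other points $v_1,v_2$ of $E$ are the critical values. The point $z$ of $E-f^{-1}(p)$ is mapped to one of them, say $v_1$, and is critical.

If $z=v_1$, then $v_1$ is a fixed critical point and $f(v_2)=f(p)=p$. The signature of $f$ is then $(2,2,\infty)$, which is Euclidean. If $z\ne v_1$, then $f(v_1)=p$. The values of $\nu$ on $E$ are then $n$, $n$ and $n/\gcd(n,2)$, where $n=\nu(p)$. As they all exceed $1$, this gives $\chi(\nu)\le0$. Both cases are impossible.
\end{proof}

\begin{thm}\label{thm:noneuc}
If $f$ is not Euclidean, then it has a coding map of multiplicity one.
\end{thm}

\begin{proof}
Start from any proper radial. For $x=2,\dots,d$, choose $s_x\in R^\infty$ which sends the letter $1$ to $x$. By (\ref{eq:change}), with $c_1=e$ and suitable $c_2,\dots,c_d$, we can give the sections $s_x|_1$ any prescribed values. By Proposition \ref{pro:gen}, we can thus arrange that they generate $G/R^\infty$. Call this radial $(g_x)$.

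All the radials $(c_xg_x)$ with $c_x\in R$ have the same property. Let $r$ be one of least rank among them. By Proposition \ref{pro:kick}, $R\subset H_r$. Since $H_r$ is closed under sections, it contains $R^\infty$, and then also the elements $s_x|_1$. So $H_r=G$, and Proposition \ref{pro:osc} applies.
\end{proof}

\section{Euclidean case}\label{sec:euc}

In this section we use the notation of Section \ref{sec:ex}. For a proper radial, let $\mathcal B$ be the set of elements of $G$ with no trivial section. It is closed under sections and inverses. If it is empty, the multiplicity is one by Proposition \ref{pro:osc}.

\begin{thm}\label{thm:euc}
If $f$ is Euclidean and is not conjugate to one of the maps {\rm(\ref{eq:exc})}, then it has a coding map of multiplicity one.
\end{thm}

\begin{proof}
Suppose first that $f$ is not a Latt\`es map. We may take $G=\{z+n\}$ or $G=\{\pm z+2n\}$, $n\in\Z$, with $A(z)=\pm dz+b$ and $b\in\Z$. The interval $A([0,1])$ is a union of $d$ intervals $t_x([0,1])$. For these digits $K=[0,1]$, which is a fundamental domain for $G$ on $\phi^{-1}(J)=\mathbb R$. So the multiplicity is one.

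Now let $f$ be a Latt\`es map. The rotation parts of $G$ form a cyclic group of order $2$, $3$, $4$ or $6$. We have $a\in\Z[i]$ if the order is $4$, and $a\in\Z[\omega]$ if it is $3$ or $6$. Since $d=|a|^2$, the following cases are exhaustive.

\smallskip
\emph{Case 1: $d\ge4$.}
We use digits of least norm, as is done for lattice number systems in \cite{GK}. The map $f$ has $d+1\ge5$ distinct fixed points, and $\#P\le4$. Place the origin over a fixed point outside $P$. Then we may take $A(z)=az$, and the stabilizer of $0$ in $G$ is trivial. From each orbit $Gg$ of contractions choose $g_x$ with $|g_x(0)|$ least, and let $g_1=A^{-1}$.

Suppose $\mathcal B\ne\emptyset$. Let $\mathcal B_0$ be the finite set of $t\in\mathcal B$ for which $|t(0)|$ is least. It is closed under inverses. Let $t\in\mathcal B_0$, and write $g_1t=t'g_x$, so that $t'=t|_1\in\mathcal B$. Then
$$|t'(0)-t(0)/a|=|g_x(0)|\le|g_1t(0)|=|t(0)/a|.$$
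Hence $|t(0)|\le|t'(0)|\le2|t(0)|/|a|$. This is a contradiction if $d>4$.

If $d=4$, equality holds throughout. So $t'\in\mathcal B_0$ and $t'(0)=2t(0)/a$. Thus $t\mapsto t'$ is injective, and it permutes $\mathcal B_0$. Consequently, for every $s\in\mathcal B_0$ there is $x$ with $sg_x(0)=s(0)/2$. Apply this also to $s^{-1}$. We get $y$ with $s^{-1}g_y(0)=s^{-1}(0)/2$, and so $g_y(0)=s(0)/2$ because $s$ preserves midpoints. A contraction is determined by its value at $0$, so $sg_x=g_y$. Since the radial is proper, $s=e$, a contradiction.

\smallskip
In Cases 2 and 3 the signature is $(2,2,2,2)$. The number $a$ is an imaginary quadratic integer of norm $d$. The ring $\Z[a]$ has discriminant $-4$, $-7$ or $-8$ if $d=2$, and $-3$, $-8$, $-11$ or $-12$ if $d=3$. All these orders have class number one, and only the last is not maximal. So we may assume that $L=\Z[a]$, or that $L=\Z[\omega]$ and $a=\pm\sqrt{-3}$. By changing the lift and conjugating by $z\mapsto z+\lambda$, $\lambda\in L$, we may alter $b$ by any element of $2L+(a-1)L$.

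\smallskip
\emph{Case 2: $d=2$, signature $(2,2,2,2)$.}
For the discriminants $-4$ and $-8$, the norm of $a-1$ is odd, so (\ref{eq:solv}) holds and Section \ref{sub:two} applies. For $-7$ we may take $a=(1\pm\sqrt{-7})/2$. Then $2L+(a-1)L=\bar aL$ has index two. So either (\ref{eq:solv}) holds, or we can make $b=0$. In the latter case $f$ is one of the excluded maps of Section \ref{sub:seven}.

\smallskip
\emph{Case 3: $d=3$, signature $(2,2,2,2)$.}
Congruences are modulo $aL$, and the residues are $0,\pm1$. Since $2L+aL=L$, we may assume $b\equiv-1$.

If $L=\Z[\omega]$, we normalize further. Choose $u_0\in\{\omega,\bar\omega\}$ with $a\ne\pm(u_0-1)$, and note that $u_0\equiv1$. We claim that we may take $b=-u_0$. If $a\ne\pm\sqrt{-3}$, this holds because $2L+(a-1)L=L$. If $a=\pm\sqrt{-3}$ and $b\in2L$, then $f$ is the excluded map of Section \ref{sub:three}. If $b\notin2L$, we conjugate by a rotation $z\mapsto\omega^jz$; these rotations permute the nonzero classes of $L/2L$ transitively. This proves the claim.

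The group $AGA^{-1}$ consists of the $\tau_u$ with $u\equiv0$ and the $h_p$ with $p\equiv-1$. So the digits $e,h_0,h_1$ give a proper radial. Suppose $\mathcal B\ne\emptyset$. We compute sections by (\ref{eq:sec}).

First we show that $\mathcal B$ contains a translation. If not, $\mathcal B\cap\Nuc=\{h_p\mid p\in\Pi\}$ for a finite nonempty set $\Pi\subset L$. We have $h_ph_0=\tau_p$ and $h_ph_1=\tau_{p-1}$. So $h_p$ has a translation as a section unless $p\equiv-1$, and hence $p\equiv-1$ for all $p\in\Pi$. For such $p$, the identity $h_0h_ph_1=h_{1-p}$ shows that both $h_{A^{-1}(p)}$ and $h_{A^{-1}(1-p)}$ are sections of $h_p$. Thus $\Pi\cup(1-\Pi)\subset A(\Pi)$, and by counting, $\Pi=1-\Pi=A(\Pi)$. As $A$ expands distances, $\Pi$ is a single point. This point must be $1/2\notin L$, which is absurd.

Take $\tau_u\in\mathcal B$ with $|u|$ least. If $u\equiv0$, then $\tau_{u/a}$ is a section of $\tau_u$, contrary to minimality. Passing to the inverse if necessary, we may assume $u\equiv1$. Since $h_1\tau_uh_0=\tau_{1-u}$, we get
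$$\tau_{(1-u)/a}\in\mathcal B.$$
The same identity shows that $\tau_{\pm1}\notin\mathcal B$. By minimality, $|1-u|\ge\sqrt3\,|u|$, so $|u|\le1/(\sqrt3-1)<\sqrt2$. Thus $u$ is a unit other than $\pm1$. This forces $L=\Z[\omega]$ and $u\in\{u_0,\bar u_0\}$.

If $u=\bar u_0$, then $(1-u)/a$ is a unit. It differs from $\pm1$, and from $\pm\bar u_0$ by the choice of $u_0$. So $\tau_{u_0}\in\mathcal B$ in either case. But $h_0\tau_{u_0}=h_{-u_0}=Ah_0A^{-1}$, so $h_0$ is a section of $\tau_{u_0}$. The digit $h_0$ has a trivial section, a contradiction.

\smallskip
\emph{Case 4: $d=2$, signature $(2,4,4)$.}
Take $G=\{i^jz+2\lambda\mid\lambda\in\Z[i]\}$, so that $V=1$, and $a=1+i$. The point $b$ lies in the lattice $(1+i)\Z[i]$ of centres of order four. Translations by this lattice normalize $G$, and $a-1$ is a unit, so we may assume $b=0$. This is the Latt\`es example of \cite{Ka}, Section 3. Let $K$ be the triangle with vertices $0,2,1+i$. Then $A(K)$ is the union of the images of $K$ under the rotations about $1+i$ by $-\pi/2$ and by $\pi$. So $K$ is a Julia tile, and its area is one.

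\smallskip
\emph{Case 5: $d=3$, signature $(3,3,3)$.}
Take $G=\{\omega^jz+\lambda\mid\lambda\in\Z[\omega]\}$, so that $V=\sqrt3/6$. Complex conjugation preserves multiplicities, so we may assume $a=2+\omega$. The point $b$ lies in the lattice $a^{-1}\Z[\omega]$ of centres. Translation by a point $\lambda$ of this lattice normalizes $G$, and changes $b$ by $(a-1)\lambda\in-\lambda+\Z[\omega]$. So we may assume $b=0$.

Take the digits $z$, $\omega z+1$ and $z+1+\omega$, which define the terdragon. The group $AGA^{-1}$ is the kernel of the homomorphism $t\mapsto t(0)\bmod a$, so the radial is proper. In Proposition \ref{pro:area}(1) we have $c=1/2$, and the three distances $|t_x(c)-A(c)|$ are $1/2,0,1/2$. The multiplicity is at most $\pi/\sqrt3<2$.

\smallskip
\emph{Case 6: $d=3$, signature $(2,3,6)$.}
Let $\zeta=e^{\pi i/3}$ and $G=\{\zeta^jz+\lambda\mid\lambda\in\Z[\omega]\}$. Then $b\in\Z[\omega]$, and we may take $A(z)=(2-\zeta)z$. The group $G$ is generated by $s(z)=\zeta z$ and $h(z)=1-z$. Take the digits $t_1=e$, $t_2=h$ and $t_3=hsh$. The points $t_x^{-1}(0)=0,1,\zeta$ are distinct modulo $a$, so the radial is proper. Direct computation gives
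$$\begin{array}{lll}
t_1ht_2^{-1}=e,&t_2ht_1^{-1}=e,&t_3ht_3^{-1}=AhA^{-1},\\
t_1st_1^{-1}=AsA^{-1},\quad&t_2st_3^{-1}=AhA^{-1},\quad&t_3st_2^{-1}=As^{-1}A^{-1}.
\end{array}$$
So $\{e,h,s,s^{-1}\}$ is closed under sections, and each of its elements has a trivial section. Hence $H_r$ contains $h$ and $s$, and $H_r=G$.
\end{proof}

Theorems \ref{thm:exc}, \ref{thm:noneuc} and \ref{thm:euc} together prove the Multiplicity One Theorem. By Theorem \ref{thm:ka}, it has the following consequence for tilings.

\begin{co}
Let $f$ be subhyperbolic, and let $\tilde J$ be the lift of $J$ to the universal covering of the orbifold. The following are equivalent.
\begin{enumerate}
\item There is a Julia tile whose images under all deck transformations cover $\tilde J$ and meet pairwise in null sets.
\item Some coding map is an isomorphism from $(\Sigma,\sigma,m)$ to $(J,f,\mu)$.
\item The map $f$ is not M\"obius conjugate to one of the maps {\rm(\ref{eq:exc})}.
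\end{enumerate}
\end{co}

\end{document}
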